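\documentclass{amsart}
\usepackage{geometry,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathscr M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\fp}{fp}

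\begin{document}
\title[Witten integrals for compact Lie groups]{Asymptotic expansion of generalized Witten integrals for Hamiltonian actions of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Hamiltonian action of a compact Lie group and every value of the momentum map, we expand the generalized Witten integral to all orders. Only integer powers occur, and there are no logarithms. The coefficients are sums of finite part integrals over the symplectic strata of the reduced space. We determine the leading term and describe the behavior of the expansion when the level varies. This extends a theorem of K\"uster and Ramacher on circle actions. As an application, the logarithmic terms in the equivariant heat trace expansion vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act on a symplectic manifold $(M,\omega)$ of dimension $2n$, with equivariant momentum map $\J:M\to\g^*$. The manifold need not be compact, and $\J$ need not be proper. We fix an invariant inner product on $\g$, which identifies $\g^*$ with $\g$ and normalizes Lebesgue measure on all subspaces. For $\zeta\in\g$ with stabilizer $G_\zeta$, the level set $Z:=\J^{-1}(\zeta)$ and the reduced space $\M^\zeta:=Z/G_\zeta$ are in general singular. We study the \emph{generalized Witten integral}
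\begin{equation}\label{eq:I}
I^\zeta_a(\eps):=\int_\g\int_M e^{i\ip{\J(p)-\zeta,X}/\eps}\,a(p,X)\,dM(p)\,dX,\qquad \eps\to0^+.
\end{equation}
Here $dM=\omega^n/n!$, and $a$ belongs to the space $\A(M,\g):=C_c^\infty(M,\cS(\g))$ of amplitudes that are compactly supported in $p$ and Schwartz in $X$. Witten's integrals of equivariant differential forms \cite{Wi} are finite linear combinations of integrals \eqref{eq:I}, with powers of $\eps$ as coefficients.

At a regular value of $\J$, the stationary phase theorem applies to \eqref{eq:I}. At a singular value it does not. For $G=S^1$, K\"uster and Ramacher \cite[Theorem 1.1]{KR} nevertheless obtained a complete expansion whose coefficients are integrals over the strata of $\M^\zeta$. They left higher-dimensional tori and non-abelian groups open. We treat all compact groups. The statement requires three pieces of notation.

\emph{Strata.} Let $Z_k\subset Z$ be the set where $d\J$ has rank $k$, or equivalently, where the $G$-orbit has dimension $k$. Its connected components $Z_S$ are manifolds. Their quotients $S=Z_S/G_\zeta$ are symplectic orbifolds, the \emph{strata} of $\M^\zeta$ \cite{SL,MS}. Write $k_S=k$ and
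\[
\ell_S:=n+\tfrac12\big(\dim G\cdot\zeta-\dim S\big).
\]
The measure $dZ_S$ is obtained by integrating first over the orbits $G_\zeta/G_p$, with the measure defined by the inner product, and then over $S$, with the symplectic volume. For $p\in Z_S$, the space $W_p:=\ker d\J_p/T_pZ_S$ is a symplectic $G_p$-module. We denote its quadratic momentum map by $J_p:W_p\to\g_p$.

\emph{Operators.} A \emph{differential operator along $Z_S$ of degree $-j$} maps amplitudes to functions on $Z_S$, and is locally a finite sum
\[
Da(p)=\sum_\alpha\ip{u_\alpha(p),\partial^\alpha_p a(p,\cdot)},\qquad p\in Z_S.
\]
The derivatives are taken in $M$. The coefficients $u_\alpha(p)\in\cS'(\g)$ depend smoothly on $p$, are supported in $\g_p$, and are homogeneous of degree $-j$.

\emph{Finite parts.} If $h(r)=c_0+c\log r+\sum_{m=1}^Nc_mr^{-m}+o(1)$ as $r\to0^+$, put $\fp_{r\to0}h(r):=c_0$. Fix an invariant Riemannian metric on $M$ and a function $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ near $0$. Let $e_k:=|\wedge^kd\J|^2$, with $e_{-1}=e_0=1$, and set
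\begin{equation}\label{eq:rho}
\rho_k:=\frac{e_{k+1}e_{k-1}}{e_k^2},\qquad \theta_k^r:=1-\chi(\rho_k/r^2).
\end{equation}
These functions are smooth near $Z_{\ge k}:=\bigcup_{l\geq k}Z_l$, and $\theta^r_k$ vanishes near $Z_k$. For $k=k_S$ we define
\begin{equation}\label{eq:fp}
\fp\int_{Z_S}Da\,dZ_S:=\fp_{r_0\to0}\cdots\fp_{r_{k-1}\to0}\int_{Z_S}D\big(\theta_0^{r_0}\cdots\theta_{k-1}^{r_{k-1}}a\big)\,dZ_S .
\end{equation}
The integrand on the right has compact support. Finally, $Q_p$ is the positive definite form on $W_p$ induced by the quadratic Taylor term of $\rho_{k_S}$ at $p$, and $\varpi(\zeta):=|\det(\mathrm{ad}\,\zeta|_{\g/\g_\zeta})|^{1/2}$.

\begin{thm}\label{thm:1}
For every $\zeta\in\g$ and $a\in\A(M,\g)$, the function $I_a^\zeta$ extends smoothly to $\eps=0$. Thus
\[
I_a^\zeta(\eps)\sim\sum_{j=0}^\infty\eps^jA_j^\zeta(a).
\]
For amplitudes supported in a fixed compact subset of $M$, the remainder after the terms $j<N$ is bounded for $\eps\leq1$ by $\eps^N$ times a continuous seminorm of $a$. The coefficients are locally finite sums of continuous functionals,
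\begin{equation}\label{eq:main}
A_j^\zeta(a)=\sum_{S:\ \ell_S\le j}\ \fp\int_{Z_S}D_{j,S}\,a\;dZ_S,
\end{equation}
with the following properties.
\begin{enumerate}[leftmargin=*]
\item $D_{j,S}$ is a differential operator along $Z_S$ of degree $-j$. Its order is at most $2(j-\ell_S)$, and at most $j-\ell_S$ if $W_p=0$. If $G$ is a torus, the Fourier transforms of its coefficients are piecewise polynomial measures.
\item The first operator attached to $S$ is
\begin{equation}\label{eq:first}
D_{\ell_S,S}\,a(p)=\frac{(2\pi)^{k_S}}{\varpi(\zeta)}\fp_{r\to0}\int_{W_p}\chi\big(rQ_p(w)\big)\int_{\g_p}e^{i\ip{J_p(w),X}}a(p,X)\,dX\,dw .
\end{equation}
\item If $j<\ell_{S'}$ for every stratum $S'\neq S$ meeting the closure of $S$, then the finite parts \eqref{eq:fp} in the term of $S$ are ordinary limits.
\item If $Z\neq\emptyset$, the smallest $j$ with $A^\zeta_j\neq0$ is
\[
\ell(\zeta)=n+\tfrac12\big(\dim G\cdot\zeta-\dim\M^\zeta\big),\qquad\text{where }\dim\M^\zeta:=\max_S\dim S,
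\]
and the leading coefficient is
\[
A^\zeta_{\ell(\zeta)}(a)=\sum_{\dim S=\dim\M^\zeta}\frac{(2\pi)^{k_S}}{\varpi(\zeta)}\int_{Z_S}\int_{W_p}\Big[\int_{\g_p}e^{i\ip{J_p(w),X}}a(p,X)\,dX\Big]dw\,dZ_S(p).
\]
The integral over $(p,w)$ converges absolutely.
\end{enumerate}
\end{thm}

A \emph{piecewise polynomial measure} means here a finite sum of polynomial densities on polyhedral cones of arbitrary dimension.

\begin{rem*}
\begin{enumerate}[leftmargin=*]
\item For $G=S^1$ one has $\ell_S=1$ on the top stratum, and $\ell_F=\frac12\operatorname{codim}F$ for a component $F\subset Z$ of the fixed point set. The exponents, the orders of the operators and the types of distributions on $\g$ are then those of \cite[Theorem 1.1]{KR}, where our $A_j^\zeta$ is called $A^\zeta_{j-1}$.
\item The threshold $\ell_S$ is attained by every stratum if $G$ is a torus. Indeed, write $J_p=\frac12\sum_\nu\lambda_\nu|w_\nu|^2$. By Fresnel's integral, the distribution \eqref{eq:first} equals $(2\pi)^{k_S}\prod_\nu 2\pi i/\lambda_\nu(X)$ on the dense open subset of $\g_p$ where no weight vanishes. So \eqref{eq:first} is a regularized inverse Euler class of $W_p$.
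\item The sum \eqref{eq:main} is canonical. Its individual terms are determined by the Hamiltonian space together with the metric and $\chi$, and they may depend on these choices.
\end{enumerate}
\end{rem*}

Our second result describes \eqref{eq:I} when $\zeta$ and $\eps$ vary simultaneously.

\begin{thm}\label{thm:2}
Let $\zeta_0,\dots,\zeta_m$ lie in the Lie algebra $\ft$ of a maximal torus, and put
\[
\zeta(t):=\zeta_0+t_1\zeta_1+t_1t_2\zeta_2+\dots+t_1\cdots t_m\zeta_m .
\]
For each compact $C\subset M$ there is a $t_0>0$ such that, for all amplitudes $a$ supported in $C$,
\begin{equation}\label{eq:joint}
(t,\tau)\longmapsto I_a^{\zeta(t)}(t_1\cdots t_m\tau)
\end{equation}
extends to a smooth function on $[0,t_0]^m\times[0,1]$. In particular, there are numbers $c_{l,j}$ such that
\[
A_j^{\zeta_0+t\zeta_1}(a)\sim\sum_{l\geq0}c_{l,j}\,t^{l-j}\quad(t\to0^+),\qquad
A_l^{\zeta_0}\big(e^{-i\ip{\zeta_1,\cdot}/\tau}a\big)\sim\sum_{j\geq0}c_{l,j}\,\tau^{j-l}\quad(\tau\to0^+).
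\]
If $G$ is a torus, then $c_{l,j}=0$ for $l<j$, so that $A_j^{\zeta_0+t\zeta_1}(a)$ has a limit as $t\to0^+$. For $G=\mathrm{SU}(2)$ this can fail.
\end{thm}

Thus the singular expansion at $\zeta_0$ determines how the coefficients at nearby levels degenerate. The existence of one-sided limits, shown for the circle in \cite[Theorem 1.2]{KR}, extends to tori but not to non-abelian groups. The regions in \eqref{eq:joint} account for every way in which $(\zeta,\eps)$ can approach $(\zeta_0,0)$, see Remark \ref{rem:all}.

\medskip
\textbf{Methods.} We prove the existence of the expansion first, and identify the coefficients afterwards. A symplectic cross-section and Weyl's integration formula reduce the problem to a torus. There, action-angle coordinates make the momentum map linear on a polyhedral cone, and after a subdivision of the cone the expansion is a Taylor series. The use of Whitney's theorem on even functions in this step comes from \cite{KR}, where it is credited to Vergne. Weyl's formula has been applied to Witten integrals since \cite{JK}.

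This argument excludes logarithms, but it loses sight of the strata. We recover them from the homogeneity of the coefficients under the dilations of the local normal form, by iterating Hadamard's finite part. The functions \eqref{eq:rho} are chosen so that $\rho_k$ is, to leading order, invariant under the dilations at all deeper strata.

\medskip
\textbf{Previous results.} For equivariantly closed forms, expansions at singular values are known for general $G$. Paradan \cite[Theorem 5.1]{Pa} expresses the coefficients through nearby regular reductions, and Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} express them through residues. Both rely on localization, which is not available for general amplitudes.

For general amplitudes, Ramacher \cite{Ra} treated $\zeta=0$ on cotangent bundles by partial desingularization; see also the preprint \cite{Pre}. He obtained the leading term, with a remainder estimate that allows logarithmic factors. Theorem \ref{thm:1} removes these factors and supplies all further terms. Resolution of singularities by itself would only give an expansion with rational exponents and powers of $\log\eps$. To our knowledge, complete expansions in terms of the strata were known only for the circle \cite{KR,DIR}. A related problem, the scaling limit of equivariant Szeg\H{o} kernels at a singular point of $\J$, was recently studied by Galasso \cite{Ga}.

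\medskip
\textbf{Applications and outlook.} Br\"uning and Heintze \cite{BH} expanded the equivariant heat trace of a compact group action in terms that may include powers of $\log t$. Richardson \cite[Conjecture 2.5]{Ri} conjectured that the logarithmic terms vanish; see also \cite[Remark 2.2]{BR}. This follows from Theorem \ref{thm:1}.

\begin{cor}\label{cor:heat}
Let a compact Lie group $\Gamma$, not necessarily connected, act isometrically on a closed Riemannian manifold $N$. Let $\Delta_\gamma$ be the restriction of the Laplace--Beltrami operator to the isotypic component of an irreducible representation $\gamma$ of $\Gamma$. Then there are constants $b_j$ such that
\[
\operatorname{tr}e^{-t\Delta_\gamma}\sim t^{-\dim N/2}\sum_{j\ge0}b_j\,t^{j/2},\qquad t\to0^+.
\]
\end{cor}

Richardson's conjecture has a second part, on the parity of the exponents, which we do not address. Nor do we derive a Riemann--Roch formula for singular reductions, as was done for the circle in \cite{DIR}.

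\medskip
\textbf{Structure of the paper.} Section \ref{sec:2} sets up the normal forms. Section \ref{sec:3} proves that the expansions exist, and Section \ref{sec:4} decomposes their coefficients along the strata. Section \ref{sec:5} completes the proofs.

\section{Background and setup}\label{sec:2}

\subsection{Hamiltonian actions and reduced spaces}
Put $K:=G_\zeta$, which is connected, and write $\g=\fq\oplus\fk$ orthogonally. For $p\in Z$ let $H:=G_p\subset K$, and write $\fk=\fm\oplus\h$ orthogonally. The symplectic slice $V:=\ker d\J_p/(\fk\cdot p)$ is an $H$-module with a quadratic momentum map $J_V$. We use the following two classical theorems.

\emph{The local normal form} \cite{Ma,GS1}. An invariant neighborhood of $p$ is equivariantly diffeomorphic to a neighborhood of $[1,0,0]$ in $G\times_H(\fm\times V)$, in such a way that
\begin{equation}\label{eq:mgs}
\J[g,\eta,v]=g\cdot\big(\zeta+\eta+J_V(v)\big).
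\end{equation}
At $p$, the form $\omega$ is the direct sum of the Kirillov form $\pm\ip{\zeta,[Y,Y']}$ on $\fq$, the canonical form on $\fm\times\fm$, and the form of $V$.

\emph{The cross-section theorem} \cite[Theorem 26.7]{GS2}. For a small ball $\mathcal U\subset\fk$ around $0$, the set $\J^{-1}(\zeta+\mathcal U)$ is a $K$-invariant symplectic submanifold of $M$, with momentum map $\J-\zeta$.

The map $\fq\times\fk\ni(Y,\xi)\mapsto e^Y\cdot(\zeta+\xi)$ has the invertible differential $(Y,\xi)\mapsto[Y,\zeta]+\xi$ at the origin. Taylor's formula therefore gives, for small $Y\in\fq$ and $\xi,\xi'\in\fk$,
\begin{equation}\label{eq:had}
e^Y\cdot(\zeta+\xi)-(\zeta+\xi')=B_0(Y,\xi,\xi')\big([Y,\zeta]+\xi-\xi'\big),
\end{equation}
where $B_0$ is smooth with values in $\mathrm{GL}(\g)$ and $B_0(0)=\mathrm{id}$.

\subsection{The Witten integral}
Let $N$ be a manifold with a smooth positive density, $E$ a Euclidean space, and $\Phi:N\to E$ a smooth map. For $f\in\A(N,E):=C_c^\infty(N,\cS(E))$ put
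\[
I[\Phi,f](\eps):=\int_Nf\big(p,\Phi(p)/\eps\big)\,dp .
\]
With $\hat a(p,\xi):=\int_\g e^{i\ip{\xi,X}}a(p,X)\,dX$ we have $I_a^\zeta=I[\J-\zeta,\hat a]$. By the support of an amplitude we mean its support in $N$. Three rules will be used throughout.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $|\Phi|\geq c>0$ on the support of $f$, then $I[\Phi,f]$ is smooth on $[0,1]$ and vanishes to infinite order at $0$. The smoothness is joint if $\Phi$ and $f$ depend smoothly on parameters.
\item If $B:N\to\mathrm{GL}(E)$ is smooth, then $I[B\Phi,f]=I[\Phi,f_B]$, where $f_B(p,\xi):=f(p,B(p)\xi)$. A change of the density can be absorbed into the amplitude as well.
\item The amplitudes supported in a fixed compact set form a Fr\'echet space. Suppose that a linear map sends this space to the smooth functions on a closed cube, and that its values at interior points are continuous functionals. Then the map is continuous, by the closed graph theorem. Hence it sends smooth families of amplitudes to jointly smooth functions.
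\end{enumerate}
By (R3), each smoothness statement below automatically comes with seminorm estimates, and allows the amplitude to depend smoothly on parameters.

\subsection{Local normal forms for the momentum map}

\begin{definition}\label{def:type}
A smooth map $\Phi:N\to E$ is of \emph{momentum type} if near each zero there are coordinates $(x,y,w)\in\R^b\times\R^k\times W$, centered at that zero, in which
\[
\Phi=B\,\Phi_0,\qquad \Phi_0(x,y,w):=\big(y,J_W(w)\big)\in\R^k\oplus\h .
\]
Here $W$ is a symplectic module of a compact connected group $H$ with $W^H=0$, the map $J_W$ is its quadratic momentum map, and $B$ is a smooth function with values in the isomorphisms $\R^k\oplus\h\to E$.
\end{definition}

\begin{lem}\label{lem:chart}
The map $\J-\zeta$ is of momentum type. At $p\in Z_S$ one can take $\R^k=\g_p^\perp$, $\h=\g_p$ and $W=W_p$. One can also arrange that, at the point $p$,
\[
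B=\mathrm{id},\qquad dM=\varpi(\zeta)^{-1}dx\,dy\,dw,\qquad dZ_S=dx.
\]
If $G$ is a torus, one can take $B\equiv\mathrm{id}$.
\end{lem}

\begin{proof}
Split $V=V^\h\oplus W$ symplectically, so that $J_V(v_0+w)=J_W(w)$. Parametrize a neighborhood of $p$ by $[e^Ye^{Y'},\eta,v_0+w]$, with $Y\in\fq$ and $Y'\in\fm$. Put
\[
x:=(Y',v_0),\qquad y:=[Y,\zeta]+\eta\in\h^\perp.
\]
Apply \eqref{eq:had} with $\xi=e^{Y'}\cdot(\eta+J_W(w))$ and $\xi'=0$. By \eqref{eq:mgs} we get $\J-\zeta=B\,(y+J_W(w))$, where $B=B_0\circ(\mathrm{id}_\fq\oplus\mathrm{Ad}\,e^{Y'}|_\fk)$. For a torus this is the identity. At $p$ one has $dM=\varpi(\zeta)\,dY\,dY'\,d\eta\,dv$ and $dy=\varpi(\zeta)^2dY\,d\eta$, which gives the measures.
\end{proof}

Applying the lemma to $W$ shows that the model $\Phi_0$ is itself of momentum type, on the whole model space.

For any $\Phi$ of momentum type, let $Z$ be its zero set and $Z_l\subset Z$ the locus where $d\Phi$ has rank $l$. In a chart as above, $Z=\{y=0,\ J_W(w)=0\}$, and the rank at a point of $Z$ is $k+\operatorname{rk}dJ_W(w)$. The linear map $w\mapsto dJ_W(w)$ is injective, because $W^H=0$. So the chart meets only $Z_{\geq k}$, and in it $Z_k=\{y=0,\ w=0\}$. The sets $Z_l$ are semialgebraic in the chart, hence their components form a locally finite family.

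For $\Phi=\J-\zeta$ we have $k=\dim\fq+\dim\fm$ and $b=\dim S+\dim\fm$. Since $2n=b+k+\dim W$, it follows that
\begin{equation}\label{eq:ell}
\ell_S=k_S+\tfrac12\dim W_p .
\end{equation}
Moreover,
\begin{equation}\label{eq:frontier}
\ell_{S'}>\ell_S\quad\text{if }S'\neq S\text{ meets the closure of }S.
\end{equation}
Indeed, in the normal form at a point of $Z_{S'}\cap\overline{Z_S}$, the stratum $S'$ is $V^\h/H$, while $S$ is $(V^\h\times\mathcal C)/H$ for a non-empty cone $\mathcal C\subset W\setminus\{0\}$. Dilations are not tangent to the $H$-orbits in $\mathcal C$, so $\dim S>\dim S'$.

\section{Asymptotic expansions}\label{sec:3}

\subsection{Torus actions}

\begin{lem}\label{lem:torus}
Let $\phi:N\to\ft$ be the momentum map of an action of a torus $T$. Every zero of $\phi$ has a neighborhood $U$ such that, for all $f\in\A(U,\ft)$, $\eta\in\ft$ and $\eps>0$,
\[
\int_Uf\Big(p,\frac{\phi(p)-\eta}\eps\Big)dp=\sum_\Lambda\int_{\R_+^q}F_\Lambda\Big(v,\frac{\Lambda v-\eta}\eps\Big)dv .
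\]
Here $\R_+=[0,\infty)$, and the sum runs over finitely many linear maps $\Lambda:\R^q\to\ft$, with $q$ depending on $\Lambda$. Each $\Lambda$ sends the standard basis vectors to weights of $T$ and satisfies $|\Lambda v|\geq c|v|$ on $\R_+^q$, with $c>0$. The maps $f\mapsto F_\Lambda\in\A(\R_+^q,\ft)$ are continuous and linear, and act only on the first variable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:chart}, $\phi=y+\frac12\sum_{\nu=1}^{m}\lambda_\nu|w_\nu|^2$, where $y\in\h^\perp$ and the $\lambda_\nu$ are weights of a subtorus. Each $\lambda_\nu$ extends to a weight of $T$. The differences lie in $\h^\perp$ and can be absorbed by a change of the coordinate $y$. So we may assume that the $\lambda_\nu$ are weights of $T$.

Write $w_\nu=r_\nu e^{i\vartheta_\nu}$. Integrate the amplitude, multiplied by the density, over $x$ and the angles $\vartheta_\nu$. The result is smooth and even in each $r_\nu\in\R$. It is therefore a smooth function of $s_\nu=r_\nu^2/2\in\R_+$, with continuous dependence on $f$ \cite{Wh}. This follows by iterating the identity $r^{-1}h'(r)=\int_0^1h''(ur)\,du$ for even $h$. Since $r_\nu\,dr_\nu=ds_\nu$, our integral becomes one over the cone $\h^\perp\times\R_+^m$, with $\phi$ replaced by the linear map
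\[
\Lambda(y,s)=y+\sum_\nu\lambda_\nu s_\nu .
\]

Choose bases of $\h^\perp$ and of $\ft$ that are bases of their weight lattices. Then $\Lambda$ is an integer matrix, with components $\Lambda_\mu$. Cut the cone along the coordinate hyperplanes and the hyperplanes $\Lambda_\mu=0$. Triangulate the pieces into simplicial cones with integer generators.

On each simplicial cone, every $\Lambda_\mu$ has constant sign, so $\sum_\mu|\Lambda_\mu|$ is linear. Let $u$ be the coordinates belonging to the generators killed by $\Lambda$, and let $v\in\R_+^q$ be the remaining coordinates. Then $\Lambda$ does not depend on $u$, and $|\Lambda v|\ge c|v|$. Integrating over $u$ gives $F_\Lambda$.
\end{proof}

\subsection{General compact groups}

\begin{prop}\label{prop:smooth}
The function \eqref{eq:joint} extends smoothly to $[0,t_0]^m\times[0,1]$, for some $t_0>0$ depending only on $C$ and the $\zeta_\mu$.
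\end{prop}

\begin{proof}
We use induction on $m$, for all $G$ and $M$ at once. Put $\xi:=\zeta(t)-\zeta_0$ and $\eps:=t_1\cdots t_m\tau$. Let $K=G_{\zeta_0}$, which contains the maximal torus $T$ with Lie algebra $\ft$. By (R3), the amplitudes that appear along the way may depend smoothly on $(t,\tau)$.

\emph{Step 1: reduction to $K$.} Let $N$ be the cross-section at $\zeta_0$, with momentum map $\phi=\J-\zeta_0$. For small $Y\in\fq$, the map $(Y,p)\mapsto e^Y\cdot p$ parametrizes a neighborhood of $\J^{-1}(\zeta_0)$. By (R1) we may assume that $a$ is supported there, if $t_0$ is small. By \eqref{eq:had} and (R2), we may replace $\J-\zeta(t)$ by $[Y,\zeta_0]+\phi(p)-\xi$. With $y=[Y,\zeta_0]\in\fq$ and the substitution $y\mapsto\eps y$, the integral becomes
\[
\eps^{\dim\fq}\int_N\int_\fq f\Big(\eps y,p\,;\ y+\frac{\phi(p)-\xi}{\eps}\Big)dy\,dp
\]
for some amplitude $f$. The $y$-integral produces a family in $\A(N,\fk)$ that is smooth up to $\eps=0$. It thus suffices to treat the integral \eqref{eq:I} for the $K$-space $(N,\phi)$ at the level $\xi$.

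\emph{Step 2: reduction to $T$.} Weyl's integration formula reads
\[
\int_\fk h(X)\,dX=\int_K\int_\ft h(g^{-1}\cdot Y)\,\Pi(Y)\,dY\,dg,
\]
where the polynomial $\Pi$ is a constant times the product of the squares of the positive roots. We apply it and substitute $p\mapsto g^{-1}\cdot p$. Our integral becomes
\[
\int_K\int_\ft\int_Ne^{i\ip{\pr\,\phi(p)-\pr(g\cdot\xi),Y}/\eps}\,a(g^{-1}\cdot p,g^{-1}\cdot Y)\,\Pi(Y)\,dp\,dY\,dg ,
\]
where $\pr:\fk\to\ft$ is the orthogonal projection. The map $\pr\circ\phi$ is the momentum map of $T$. Use a partition of unity on $N$, applying (R1) away from the zeros of $\pr\circ\phi$ and Lemma \ref{lem:torus} near them. For small $t_0$, this leaves finitely many integrals
\begin{equation}\label{eq:poly}
\int_K\int_{\R_+^q}F\Big(g,v,\frac{\Lambda v-\pr(g\cdot\xi)}\eps\Big)dv\,dg,\qquad F\in\A(K\times\R^q_+,\ft).
\end{equation}

\emph{Step 3: the case $m=0$.} Here $\xi=0$, and \eqref{eq:poly} equals
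\begin{equation}\label{eq:m0}
\eps^q\int_K\int_{\R_+^q}F(g,\eps v,\Lambda v)\,dv\,dg .
\end{equation}
Each $\eps$-derivative of the integrand is rapidly decreasing in $v$, uniformly in $\eps$, because $|\Lambda v|\ge c|v|$. Hence \eqref{eq:m0} is smooth up to $\eps=0$.

\emph{Step 4: the induction step.} Let $m\ge1$, and write $\xi=t_1\xi'$ and $\eps=t_1\eps'$. The substitution $v\mapsto t_1v$ turns \eqref{eq:poly} into
\[
t_1^q\int_K\int_{\R_+^q}F\Big(g,t_1v,\frac{\Lambda v-\pr(g\cdot\xi')}{\eps'}\Big)dv\,dg .
\]
As $\xi'$ is bounded, there is a $\beta\in C_c^\infty(\R^q)$ such that $|\Lambda v-\pr(g\cdot\xi')|\geq c'(1+|v|)$ for all $v\in\R_+^q$ in the support of $1-\beta$. The part of the integral with the factor $1-\beta(v)$ is smooth in $(t_1,\xi',\eps')$ up to $\eps'=0$, by differentiation under the integral sign. Let $R(t,\tau)$ be the part with the factor $\beta(v)$, without the prefactor $t_1^q$. Note that $R$ is bounded.

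We now recognize $R$ as a Witten integral for $T\times K$. Let $T$ act on $\C^q$ with momentum map $\Lambda v$, where $v_\nu=|z_\nu|^2/2$. This is possible because the columns of $\Lambda$ are weights. Let $T\times K$ act on $T^*K\cong K\times\fk$ by left and right translations. With a suitable sign in this identification, the momentum map of $\C^q\times T^*K$ is
\[
\J'(z,g,\eta)=\big(\Lambda v-\pr(g\cdot\eta),\ \eta\big).
\]
Take $\psi\in C_c^\infty(\fk)$ with integral $1$, and $\beta'\in C_c^\infty(\fk)$ equal to $1$ on all the sets $\xi'+\eps'\operatorname{supp}\psi$. The amplitudes
\[
f'(z,g,\eta\,;\,\xi_1,\xi_2):=\beta(v)\,\beta'(\eta)\,\psi(\xi_2)\,F\big(g,t_1v,\xi_1+\pr(g\cdot\xi_2)\big)
\]
depend smoothly on $t_1$ and have a fixed compact support. At $(\xi_1,\xi_2)=(\J'-(0,\xi'))/\eps'$, the last argument of $F$ equals $(\Lambda v-\pr(g\cdot\xi'))/\eps'$. Integrating over $\eta$ gives
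\[
I\big[\J'-(0,\xi'),f'\big](\eps')=c''\,(\eps')^{\dim K}R(t,\tau),\qquad c''>0 .
\]
Here $\xi'=\zeta_1+t_2\zeta_2+\dots+t_2\cdots t_m\zeta_m$ and $\eps'=t_2\cdots t_m\tau$. So the left side is smooth in $(t,\tau)$ by the induction hypothesis, after $t_0$ is decreased. It is also $O((\eps')^{\dim K})$, since $R$ is bounded. A smooth function on $[0,t_0]^m\times[0,1]$ that is bounded by a constant times a monomial is that monomial times a smooth function, by Taylor's formula in one variable at a time. Hence $R$ is smooth.
\end{proof}

If $G$ is a torus and $m=0$, Steps 1 and 2 only involve Lemma \ref{lem:torus}, and \eqref{eq:m0} gives
\begin{equation}\label{eq:toruscoef}
A_j^\zeta(a)=\sum_\Lambda\sum_{|\alpha|=j-q}\frac1{\alpha!}\int_{\R_+^q}v^\alpha\,(\partial_v^\alpha F_\Lambda)(0,\Lambda v)\,dv .
\end{equation}
Since $\Lambda$ is proper on $\R_+^q$, the image of $v^\alpha dv$ under $\Lambda$ is a piecewise polynomial measure. One sees this by integrating out $\ker\Lambda$ one dimension at a time.

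\begin{cor}\label{cor:type}
If $\Phi$ is of momentum type, then $I[\Phi,f]$ is smooth on $[0,1]$. Its Taylor coefficients $A_j(f)$ at $0$ are continuous functionals, and depend only on the germ of $f$ along $Z$.

For the model $\Phi_0$ and a test function $g$, the distribution $\sigma\mapsto A_j(g\otimes\hat\sigma)$ is supported in $\h$ and homogeneous of degree $-j$. If $H$ is a torus, its Fourier transform is a piecewise polynomial measure.
\end{cor}

\begin{proof}
By (R1) and (R2) we may assume that $\Phi=\Phi_0$. Then
\begin{equation}\label{eq:ysub}
I[\Phi_0,f](\eps)=\eps^k\int f\big(x,\eps y,w\,;\ y,J_W(w)/\eps\big)\,dx\,dy\,dw .
\end{equation}
After integration over $x$ and $y$, Proposition \ref{prop:smooth} with $m=0$ applies to the $H$-space $W$. For $f=g\otimes\hat\sigma$, each Taylor coefficient depends only on finitely many moments $\int y^\alpha\hat\sigma(y,\cdot)\,dy$, that is, on a finite jet of $\sigma$ along $\h$. Dilating the argument of $\hat\sigma$ amounts to rescaling $\eps$, which gives the homogeneity. The last claim follows from \eqref{eq:toruscoef}, applied to $W$.
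\end{proof}

\section{Geometric interpretation of the coefficients}\label{sec:4}

In this section $\Phi:N\to E$ is of momentum type and $j$ is fixed. The functional $A_j$ applies to any amplitude defined near $Z$ whose support meets $Z$ in a compact set.

The induction below requires parameters. Let $P$ be a compact cube, possibly a point. We write $\A_k$ for the space of smooth families of amplitudes, parametrized by $P$, whose support meets $P\times Z$ in a compact subset of $P\times Z_{\geq k}$. A linear map $\A_k\to C^\infty(P)$ is called continuous if it is continuous for each fixed compact support.

\subsection{Local geometric interpretation}
We need a class of functions $e_l$ that is stable under rescaling.

\begin{definition}
Smooth functions $e_1,\dots,e_{\dim E}$ on $P\times N$ form an \emph{admissible system} if the following holds near each point of $P\times Z$. There is a smooth matrix function $L$, congruent to the Jacobian matrix of $\Phi$ modulo the ideal generated by the components of $\Phi$, such that each $e_l$ is a finite sum of squares of functions that generate the same ideal as the $l\times l$ minors of $L$.
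\end{definition}

We put $e_{-1}=e_0=1$ and $e_{\dim E+1}=0$, and define $\rho_l$ and $\theta_l^r$ by \eqref{eq:rho}. On $Z$, the function $e_l$ is positive exactly on $Z_{\geq l}$. So $\rho_l$ is smooth near $Z_{\geq l}$, and its zero set in $Z_{\geq l}$ is $Z_l$.

The functions $|\wedge^ld\J|^2$ are admissible for $\J-\zeta$, with $L=d\J$. Admissibility does not depend on coordinates. It persists when $\Phi$ is replaced by $B\Phi$, since $d(B\Phi)\equiv B\,d\Phi$ modulo $\Phi$. By (R2), near a point of $Z_i$ we may therefore assume that $\Phi=\Phi_0$, with $y\in\R^i$, and that the density is Lebesgue measure. We take the chart to be a product of balls, and put
\[
\kappa_r(x,y,w):=(x,r^2y,rw),\qquad \ell:=i+\tfrac12\dim W .
\]
Since $\Phi_0\circ\kappa_r=r^2\Phi_0$ and $\kappa_r$ has Jacobian $r^{2\ell}$, we have $I[\Phi_0,f](\eps)=r^{2\ell}I[\Phi_0,\kappa_r^*f](\eps/r^2)$. Comparing Taylor coefficients gives the exact homogeneity
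\begin{equation}\label{eq:hom}
A_j(f)=r^{2(\ell-j)}A_j(\kappa_r^*f).
\end{equation}

\begin{lem}\label{lem:scale}
Shrink the chart and $P$ sufficiently, and put $e_l^r:=r^{-2\max(l-i,0)}\kappa_r^*e_l$.
\begin{enumerate}[leftmargin=*]
\item On any bounded range of $(y,w)$, and for $r_0$ small, the $e_l^r$ extend to an admissible system for $\Phi_0$ with parameter space $P\times[0,r_0]$.
\item The associated functions $\rho^r_l$ satisfy $\kappa_r^*\rho_i=r^2\rho_i^r$, and $\kappa_r^*\rho_l=\rho_l^r$ for $l>i$.
\item On $Z$ one has $c|w|^2\leq\rho_i^r\leq c^{-1}|w|^2$, with $c>0$ independent of $r$. Moreover $\rho_i^0=Q_x(w)$, where $Q_x$ is a positive definite quadratic form.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L$ in blocks, with rows split according to $\R^i\oplus\h$ and columns according to $y$ and $(x,w)$. Then $L\equiv\operatorname{diag}(1,dJ_W)$ modulo $\Phi_0$, so $L_{11}$ is invertible near the center. For $l\le i$ the $l\times l$ minors generate the unit ideal, and $e_l>0$. For $l>i$ they generate the same ideal as the minors of size $l-i$ of
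\[
L':=L_{22}-L_{21}L_{11}^{-1}L_{12}=dJ_W+\sum_\nu\Phi_{0,\nu}\,C_\nu .
\]
Here the $\Phi_{0,\nu}$ are the components of $\Phi_0$, and the $C_\nu$ are smooth matrices. As $dJ_W$ is linear in $w$,
\[
\kappa_r^*L'=r\,L'_r,\qquad L'_r:=dJ_W+r\sum_\nu\Phi_{0,\nu}\,\kappa_r^*C_\nu .
\]
Let $l>i$, and let $e_l=\sum\varphi_\alpha^2$ as in the definition. The $\varphi_\alpha$ and the minors of size $l-i$ of $L'$ are smooth linear combinations of each other. Pull these relations back by $\kappa_r$ and divide by $r^{l-i}$. This shows that the functions $r^{i-l}\kappa_r^*\varphi_\alpha$ are smooth up to $r=0$ and generate the same ideal as the minors of size $l-i$ of $L'_r$. So (1) holds with the matrix $\operatorname{diag}(1,L'_r)$.

Assertion (2) follows by counting powers of $r$ in \eqref{eq:rho}.

For (3), note that $e_{i+1}$ is comparable to $|L'|^2$. On $Z$ this equals $|dJ_W(w)|^2$, which is comparable to $|w|^2$. Since $e_i$ and $e_{i-1}$ are positive, the bounds follow for $\rho_i$, and then for $\rho_i^r$ by (2). Finally take $l=i+1$ and $r=0$. The rescaled $\varphi_\alpha$ are then linear forms in $w$ depending only on $x$ and the parameters. They have the same span as the entries of $dJ_W(w)$, so their only common zero is $w=0$.
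\end{proof}

\begin{prop}\label{prop:local}
For $f\in\A_k$, the finite part
\[
\cL_k(f):=\fp_{r\to0}A_j\big(\chi(\rho_k/r^2)f\big)
\]
exists. It equals $\int_{Z_k}D_{j,k}f$, where $D_{j,k}$ is a differential operator along $Z_k$, with coefficients in $\cS'(E)$ and values in densities, depending smoothly on the parameters. Near a point of $Z_k$, this operator vanishes if $j<\ell=k+\frac12\dim W$. Otherwise its order is at most $2(j-\ell)$, and at most $j-\ell$ if $W=0$.
\end{prop}

\begin{proof}
Near a point of $Z_{\geq k+1}$ the function $\chi(\rho_k/r^2)$ vanishes for small $r$. By a partition of unity, we may thus assume that $f$ is supported in a chart at a point of $Z_k$. By \eqref{eq:hom} and Lemma \ref{lem:scale} with $i=k$,
\[
A_j\big(\chi(\rho_k/r^2)f\big)=r^{2(\ell-j)}A_j\big(\chi(\rho_k^r)\,\kappa_r^*f\big).
\]
The amplitude on the right is smooth in $r\in[0,r_0]$. Its support meets $Z$ in a fixed compact set, by Lemma \ref{lem:scale}(3). So the last factor is smooth in $r$, and the finite part exists. It is zero if $j<\ell$. Otherwise it is the coefficient of $r^{2(j-\ell)}$ in the Taylor series of that factor.

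The corresponding Taylor coefficient of the amplitude has the form
\[
\sum_{2|\alpha|+|\beta|\leq2(j-\ell)}g_{\alpha\beta}(x,y,w)\,(\partial_y^\alpha\partial_w^\beta f)(x,0,0;\xi).
\]
The smooth functions $g_{\alpha\beta}$ do not depend on $f$, and after a cutoff away from $Z$ they have bounded support in $(y,w)$. The model $\Phi_0$ does not involve $x$. Writing $A_j'$ for the coefficient of the model in the variables $(y,w)$ alone, we obtain
\begin{equation}\label{eq:D}
\cL_k(f)=\int\sum_{\alpha,\beta}A'_j\Big(g_{\alpha\beta}(x,\cdot)\otimes(\partial_y^\alpha\partial_w^\beta f)(x,0,0;\cdot)\Big)dx .
\end{equation}
This is of the asserted form. By (R3), the coefficients are smooth in $x$ and in the parameters.
\end{proof}

\subsection{Global geometric interpretation}
Let $\Sigma$ be an open and closed subset of $Z_k$. We define functionals $\cL^i_\Sigma$ on $\A_i$, for $i=k,k-1,\dots,0$, by
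\[
\cL_\Sigma^k(f):=\int_\Sigma D_{j,k}f,\qquad \cL^i_\Sigma(f):=\fp_{r\to0}\cL_\Sigma^{i+1}(\theta_i^rf)\quad(i<k).
\]

\begin{prop}\label{prop:global}
These finite parts exist. They define continuous maps $\A_i\to C^\infty(P)$ that depend only on the germ of $f$ along $\overline\Sigma$. If $j<i+\frac12\dim W$ at all points of $\overline\Sigma\cap Z_i$, then the finite part defining $\cL_\Sigma^i$ is a limit. Moreover,
\begin{equation}\label{eq:sum}
A_j(f)=\sum_{k\geq i}\cL^i_{Z_k}(f),\qquad f\in\A_i .
\end{equation}
\end{prop}

\begin{proof}
We use downward induction on $i$, for all $\Phi$, all parameter cubes and all admissible systems at once. The case $i=k$ is Proposition \ref{prop:local}. Let $i<k$. Near a point of $Z_{\geq i+1}$ we have $\theta_i^r=1$ for small $r$, and amplitudes supported away from $\overline\Sigma$ contribute nothing. So we may assume that $f$ is supported in a chart at a point of $\overline\Sigma\cap Z_i$.

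In the chart, $Z_k$ is invariant under $\kappa_r$ for $0<r\leq1$. So is $\Sigma$, since it is open and closed in $Z_k$. We extend $\Sigma$ to the model space by dilation.

Put $h(r):=\cL_\Sigma^{i+1}(\theta_i^rf)$ and $\psi(s):=2s\chi'(s)$. By the induction hypothesis, $h$ is smooth for $r>0$, and
\[
r\,h'(r)=\cL_\Sigma^{i+1}\big(\psi(\rho_i/r^2)f\big).
\]
The functional $\cL_\Sigma^{i+1}$ is built only from $\Sigma$, $A_j$ and the functions $\rho_l$ with $l>i$. Let $\widetilde\cL$ be the same functional for the admissible system $(e_l^r)$. Then \eqref{eq:hom} and Lemma \ref{lem:scale}(2) give
\[
r\,h'(r)=r^{2(\ell-j)}h_1(r),\qquad h_1(r):=\widetilde\cL\big(\psi(\rho_i^r)\,\kappa_r^*f\big),\qquad \ell=i+\tfrac12\dim W.
\]
The function $\psi$ has compact support and vanishes near $0$. By Lemma \ref{lem:scale}(3), the support of $\psi(\rho_i^r)\kappa_r^*f$ meets $Z$ in a fixed compact set on which $w\neq0$. So this amplitude belongs to $\A_{i+1}$ for the parameter cube $P\times[0,r_0]$.

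The induction hypothesis, applied to $\Phi_0$ and $(e^r_l)$, now shows that $h_1$ is smooth on $P\times[0,r_0]$ and depends continuously on $f$. We insert the Taylor expansion of $h_1$ into
\[
h(r)=h(r_0)-\int_r^{r_0}s^{2(\ell-j)-1}h_1(s)\,ds .
\]
It follows that the finite part exists, is smooth on $P$, and is continuous in $f$. If $j<\ell$, the integral converges as $r\to0$, so the finite part is a limit.

We prove \eqref{eq:sum} by downward induction as well. For $i=\dim E$ we have $\rho_i=0$, so $A_j(f)=\cL_i(f)$. For smaller $i$, the induction hypothesis applies to $\theta_i^rf\in\A_{i+1}$ and gives
\[
A_j(f)=A_j\big(\chi(\rho_i/r^2)f\big)+\sum_{k>i}\cL_{Z_k}^{i+1}(\theta_i^rf).
\]
Taking finite parts yields \eqref{eq:sum}.
\end{proof}

\section{Proof of the main results}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:1}}
The smoothness and the remainder estimate follow from Proposition \ref{prop:smooth} with $m=0$ and from (R3). Now apply Section \ref{sec:4} to $\Phi=\J-\zeta$, $f=\hat a$ and $e_l=|\wedge^ld\J|^2$. Define $D_{j,S}$ by $D_{j,S}a\,dZ_S=(D_{j,k_S}\hat a)|_{Z_S}$. The functional $\cL^0_{Z_S}$ is then the finite part integral \eqref{eq:fp}. So \eqref{eq:sum} with $i=0$ gives \eqref{eq:main}, where the condition $\ell_S\le j$ comes from Proposition \ref{prop:local} and \eqref{eq:ell}. Assertion (3) is contained in Proposition \ref{prop:global}.

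\emph{Assertion (1).} The bounds on the order are those of Proposition \ref{prop:local}. By Corollary \ref{cor:type}, the distributions in \eqref{eq:D}, viewed in the variable $X$, are supported in $\h$ and homogeneous of degree $-j$. It remains to undo (R2), which substitutes $(B^t)^{-1}X$ for $X$ and multiplies by a smooth function of $p$. Differentiating this substitution in $p$ produces linear vector fields in $X$, and these preserve supports and degrees. At $p\in Z_S$, the space $(B^t)^{-1}\h$ is the annihilator of the image of $d\J_p$, which is $\g_p$. For a torus $B\equiv\mathrm{id}$, and the last assertion of Corollary \ref{cor:type} applies.

\emph{Assertion (2).} Let $j=\ell_S$. Then \eqref{eq:D} has the single term $\alpha=\beta=0$, and $g_{00}=\chi(Q_x(w))$ near $Z$. An operator of order zero is determined by the functional it defines. So we may compute it at $p$ in the chart of Lemma \ref{lem:chart} centered at $p$, where $Q_0=Q_p$. By \eqref{eq:ysub} and the substitution $w\mapsto\sqrt\eps\,w$, the value $D_{\ell_S,S}a(p)$ is the coefficient of $\eps^{\ell_S}$ in
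\[
\frac{\eps^{\ell_S}}{\varpi(\zeta)}\int_{W_p}\chi\big(\eps Q_p(w)\big)\int_{\g_p^\perp}\hat a\big(p,y+J_p(w)\big)\,dy\,dw .
\]
By Fourier inversion, the inner integral equals $(2\pi)^{k_S}\int_{\g_p}e^{i\ip{J_p(w),X}}a(p,X)\,dX$. This proves \eqref{eq:first}.

\emph{Assertion (4).} Put $\ell:=\min_S\ell_S$, which is the stated value of $\ell(\zeta)$. By \eqref{eq:main}, $A_j^\zeta=0$ for $j<\ell$, and only strata of maximal dimension contribute to $A^\zeta_\ell$. Let $S$ be such a stratum.

By \eqref{eq:frontier}, $S$ does not meet the closure of any other stratum, so $Z_S$ is open in $Z$. Hence $J_p^{-1}(0)=\{0\}$ for $p\in Z_S$, and $|J_p(w)|\geq c_p|w|^2$ with $c_p>0$. The finite part in \eqref{eq:first} is therefore a convergent integral:
\[
D_{\ell,S}a(p)=\int_\g\hat a(p,\xi)\,d\mu_p(\xi).
\]
Here $\mu_p$ is the image of $\varpi(\zeta)^{-1}dy\,dw$ under $(y,w)\mapsto y+J_p(w)$. It is a non-zero positive measure. By homogeneity, the ball of radius $R$ has measure $m(p)R^\ell$, for some $m(p)>0$.

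By \eqref{eq:frontier} and Assertion (3), the finite parts in \eqref{eq:fp} are limits. Take $\hat a=\beta(p)e^{-|\xi|^2}$ with $0\leq\beta\in C_c^\infty(M)$. The functions $\theta_i^r$ are non-negative and tend to $1$ pointwise on $Z_S$. So Fatou's lemma gives $\int_{Z_S}\beta\,m\,dZ_S<\infty$.

For a general amplitude, $\int|\hat a(p,\xi)|\,d\mu_p(\xi)$ is bounded by a constant times $m(p)$. This gives the absolute convergence, and dominated convergence removes the cutoffs. Finally, $A_\ell^\zeta(a)>0$ for the Gaussian amplitude above, if $\beta$ does not vanish identically on $Z_S$. \qed

\subsection{Proof of Theorem \ref{thm:2}}
The first assertion is Proposition \ref{prop:smooth}. Let $m=1$, and let $\sum c_{l,j}t^l\tau^j$ be the Taylor series at the origin of
\[
h(t,\tau):=I_a^{\zeta_0+t\zeta_1}(t\tau).
\]
For fixed $t>0$, the $j$-th Taylor coefficient of $h$ in $\tau$ is $t^jA_j^{\zeta_0+t\zeta_1}(a)$. For fixed $\tau>0$ we have $h(t,\tau)=I^{\zeta_0}_{a_\tau}(t\tau)$, where $a_\tau:=e^{-i\ip{\zeta_1,\cdot}/\tau}a$. So the $l$-th Taylor coefficient of $h$ in $t$ is $\tau^lA_l^{\zeta_0}(a_\tau)$. Both expansions now follow from the smoothness of $h$.

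Let $G$ be a torus. By \eqref{eq:toruscoef}, $A_l^{\zeta_0}(a_\tau)$ is a finite sum of integrals
\[
\int_{\mathcal C}u(\xi)\,\sigma(\xi-\zeta_1/\tau)\,d\xi,
\]
where $\mathcal C$ is a polyhedral cone, $u$ a polynomial and $\sigma$ a Schwartz function. If $\zeta_1\notin\mathcal C$, such an integral is $O(\tau^\infty)$. Otherwise we may replace $\mathcal C$ by its tangent cone at $\zeta_1$, with an error $O(\tau^\infty)$. That cone is invariant under translation by $\R\zeta_1$, so the integral becomes a polynomial in $1/\tau$. Hence $c_{l,j}=0$ for $j>l$.

Finally, let $\mathrm{SU}(2)$ act on $\C^2$. Since $|\J(w)|$ is proportional to $|w|^2$, the image of $dM$ under $\J$ is a positive multiple of $d\xi/|\xi|$. Take $a=\beta\otimes\sigma$ with $\beta=1$ near $0$ and $\sigma(0)\neq0$. For small $\zeta\neq0$ we get $A_3^\zeta(a)=c\,\sigma(0)/|\zeta|$ with $c>0$, which is unbounded. \qed

\begin{rem}\label{rem:all}
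Every $\zeta\in\g$ is conjugate to an element of $\ft$. The conjugating element can be absorbed into the amplitude as a smooth parameter. So can a shift of $\zeta$ by $\eps\eta$ with $\eta$ bounded, through the factor $e^{-i\ip{\eta,X}}$.

Now take any sequence $(\zeta,\eps)\to(\zeta_0,0)$ in $\ft\times(0,\infty)$. If $\zeta-\zeta_0=O(\eps)$, we are in the case $m=0$. Otherwise, pass to a subsequence along which $\eps=o(|\zeta-\zeta_0|)$ and the direction of $\zeta-\zeta_0$ tends to a unit vector $\zeta_1$. Put $t_1=\ip{\zeta-\zeta_0,\zeta_1}$. The remainder $\zeta-\zeta_0-t_1\zeta_1$ is $o(t_1)$ and orthogonal to $\zeta_1$, and we repeat the argument with it. After $m\leq\dim\ft$ steps we obtain a subsequence with
\[
\zeta=\zeta(t)+O(\eps),\qquad \eps=t_1\cdots t_m\tau,\qquad (t,\tau)\to0 .
\]
Theorem \ref{thm:2} applies to this subsequence.
\end{rem}

\subsection{Proof of Corollary \ref{cor:heat}}
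We first extend the smoothness in Theorem \ref{thm:1} to Schwartz amplitudes $a\in\cS(V\times\g)$, where $V$ is a symplectic $G$-module and $\zeta=0$. Take a dyadic partition of unity $1=\beta_0(v)+\sum_{m\geq1}\beta(2^{-m}v)$, and put $a_m(v,X):=\beta(v)a(2^mv,X)$. Then
\[
I_a^0(\eps)=I^0_{\beta_0a}(\eps)+\sum_{m\geq1}2^{m\dim V}I^0_{a_m}(4^{-m}\eps).
\]
The $a_m$ have a fixed compact support, and their seminorms decay faster than any power of $2^{-m}$. By (R3), the series converges in $C^\infty([0,1])$, and its sum depends continuously on $a$.

The trace in question is the integral over $(g,x)\in\Gamma\times N$ of the heat kernel at $(x,g\cdot x)$, multiplied by a smooth function of $g$. Put $\eps=\sqrt t$, and insert the Minakshisundaram--Pleijel expansion of the heat kernel \cite[Theorem 2.30]{BGV}. It then suffices to expand integrals
\begin{equation}\label{eq:heat}
\int_\Gamma\int_Ne^{-d(x,g\cdot x)^2/4\eps^2}\,\psi(g,x)\,dx\,dg
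\end{equation}
in integer powers of $\eps$. Here $\psi$ is smooth, and we may assume that it is supported near a point $(g_0,x_0)$ with $g_0\cdot x_0=x_0$.

Let $H=\Gamma_{x_0}$, and identify a slice at $x_0$ with a ball in an orthogonal $H$-module $V$. Near $(g_0,x_0)$ we use the coordinates
\[
x=e^{Y'}\cdot v,\qquad g=e^{Y'}e^Yh\,e^{-Y'},\qquad Y,Y'\in\h^\perp,\quad h\in H,\quad v\in V .
\]
Then $d(x,g\cdot x)^2=d(v,e^Y\cdot hv)^2$. By Taylor's formula, this is the value at $(Y,hv-v)$ of a positive definite quadratic form that depends smoothly on all variables.

Let $\fl\subset\h$ and $V_0\subset V$ be the subspaces fixed by $g_0$. Write
\[
h=e^{X'}g_0e^Xe^{-X'},\qquad v=e^{X'}(v_0+v_1),
\]
with $X\in\fl$, $X'\in\h\cap\fl^\perp$, $v_0\in V_0$ and $v_1\perp V_0$. These are again coordinates, because $\mathrm{Ad}\,g_0-1$ is invertible on $\h\cap\fl^\perp$. The element $X$ preserves $V_0$ and $V_0^\perp$, and
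\[
hv-v=e^{X'}\big((e^X-1)v_0+(g_0e^X-1)v_1\big)=B\,(Xv_0+v_1),
\]
where $B$ is smooth and invertible near the origin. Thus \eqref{eq:heat} equals $I[\Phi,f](\eps)$, with $\Phi=(Y,v_1,Xv_0)$ and a Gaussian amplitude $f$.

Substitute $(Y,v_1)\mapsto(\eps Y,\eps v_1)$, and integrate over all variables except $X$ and $v_0$. Then write the amplitude as a Fourier transform in its remaining argument $Xv_0/\eps$. Up to an integer power of $\eps$, we obtain
\[
\int_\fl\int_{V_0\times V_0}e^{i\ip{Xv_0,\xi}/\eps}\,a_\eps(v_0,\xi,X)\,dv_0\,d\xi\,dX ,
\]
where $a_\eps$ is a family of Schwartz functions that is smooth up to $\eps=0$. The phase is given by the momentum map on $T^*V_0$ of the identity component of the centralizer of $g_0$ in $H$. By the first paragraph, the integral is smooth up to $\eps=0$. \qed

\section*{Index of notation}

\noindent\begin{tabular}{lll}
$I_a^\zeta$, $A_j^\zeta$ & The generalized Witten integral and its coefficients & \eqref{eq:I}, \eqref{eq:main}\\
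$Z_k$, $Z_S$, $S$ & Rank loci in $Z=\J^{-1}(\zeta)$, their components, the strata & Section 1\\
$W_p$, $J_p$ & The symplectic normal space and its momentum map & Section 1\\
$\ell_S$ & The first order at which $S$ contributes & \eqref{eq:ell}\\
$e_k$, $\rho_k$, $\theta_k^r$ & The functions defining the finite parts & \eqref{eq:rho}\\
$I[\Phi,f]$, $\Phi_0$ & The Fourier transformed integral and the local model & Section \ref{sec:2}\\
$\kappa_r$, $\cL_\Sigma^i$ & Dilations of the model and iterated finite parts & Section \ref{sec:4}
\end{tabular}

\end{document}
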